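\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Lap}{\mathsf{Lap}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\lead}{\mathsf{lead}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\ve}{\mathtt{v}_\epsilon}
\newcommand{\vd}{\mathtt{v}_\delta}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathbb{E}}

\title{Hoare logic is expressively complete for approximate differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Self-products reduce the verification of differential privacy to Hoare logic on non-probabilistic programs. The method knows two primitives, the Laplace and Exponential mechanisms, and it combines privacy costs only by addition. It therefore appears to miss much of approximate differential privacy, including everything that rests on Gaussian noise or advanced composition.

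We show that it misses no non-interactive mechanism, up to constant factors in $\epsilon$ and $\log(1/\delta)$. Every $(\epsilon,\delta)$-private mechanism with finite range is simulated by a verifiable program that accesses the data through one Exponential call and one Propose-Test-Release step. On databases, a single Hoare proof serves all mechanisms, at an additional cost that we determine up to a constant. For statistical tasks, Propose-Test-Release alone is universal, and its sample complexity is linear in that of the given mechanism; the known route through replicability is quadratic. Finally, we prove that completeness fails by a polynomial factor when queries arrive online.
\end{abstract}

\section{Introduction}
A verification method can be incomplete in two ways. It may reject a correct program, in which case the programmer can try another implementation. Or it may reject \emph{every} implementation of the desired behavior. The first failure limits convenience, while the second limits what can be computed with a guarantee. This paper is about the second.

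We study the method of Barthe, Gaboardi, Gallego Arias, Hsu, Kunz, and Strub~\cite{BGG14} for differential privacy~\cite{DMNS06}. Their \emph{self-product} runs two copies of a program in lockstep, replaces each pair of random calls by a nondeterministic call, and records privacy costs in two ghost variables. Ordinary Hoare logic then bounds the totals. The method is attractive because it needs no probabilistic reasoning beyond the specifications of its primitives.

\paragraph*{What can composition express?}
For pure privacy ($\delta=0$) the answer is immediate. Any mechanism is an instance of the Exponential mechanism, with its log-probabilities as scores~\cite{MT07}.

For approximate privacy this argument breaks down, since log-probabilities can have unbounded sensitivity. The loss seems real. Gaussian noise answers $k$ counting queries with error about $\sqrt{k}$, because privacy losses of opposite signs cancel. Adding up the costs of $k$ noisy answers gives error about $k$, and no purely private mechanism does better~\cite{HT10}. Later logics accordingly added advanced composition~\cite{DRV10} as a new rule~\cite{BFG16}. The only source of $\delta$ in a self-product is a tail bound for Laplace noise, introduced to verify Propose-Test-Release (PTR)~\cite{DL09,ST13}. PTR is normally regarded as a special-purpose tool for statistics that happen to be stable.

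\paragraph*{A universal program}
We show that this tool accounts for all of non-interactive approximate privacy. Every mechanism can be rewritten in the following form:
\[
\begin{array}{l}
\text{draw functions } q_1,\dots,q_N \text{ without reading the input } x;\\
\text{use } \Exp \text{ to select a } q_i \text{ that is very stable at } x;\\
\text{use } \Lap \text{ to test its stability};\\
\text{if the test passes, return } q_i(x) \text{ with no noise.}
\end{array}
\]
Each $q_i(x)$ is the winner of a race among the possible outputs. In such a race the winning time is independent of the winner. We can therefore select a race that was won by a large margin without biasing the output.

One obstacle remains. Approximate privacy controls each neighbor of $x$ separately, but a sensitivity bound must hold for all neighbors at once. We overcome it in two ways. A Hoare proof may fix the neighbor first and use tail bounds tailored to it. Alternatively, on databases it is enough to control \emph{deletions}, which are few, and insertions then follow by a Lipschitz extension.

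\paragraph*{Contributions}
Our main results are in \S\ref{sec:univ}.
\begin{itemize}
\item For any symmetric adjacency relation, every $(\epsilon,\delta)$-private mechanism with $\delta^{1/10}\le\epsilon\le1$ is within total variation distance $\delta^{\Omega(1)}$ of a program that self-products prove $(O(\epsilon),\delta^{\Omega(1)})$-private (Theorem~\ref{thm:complete}).
\item On databases of at most $n$ records, the proof can be made \emph{independent of the mechanism}. With target parameter $\eta\le\epsilon$ in place of $\delta$, the privacy cost is
\[
O\Big(\epsilon+\frac{\log n\cdot\log(1/\eta)}{\log(1/\delta)}\Big)
\]
whenever this quantity is a small constant or less (Theorem~\ref{thm:fixed}).
\end{itemize}
In \S\ref{sec:limits} we locate the limits of these results. The second term above is necessary for every composition of purely private steps and PTR tests (Theorem~\ref{thm:blackbox}). For online queries, every self-product proof loses a polynomial factor against Gaussian noise (Theorem~\ref{thm:online}).

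In \S\ref{sec:examples} we obtain error $\sqrt{k}$ for $k$ queries without advanced composition. We also show that the PTR program verified in~\cite{BGG14} solves every privately solvable statistical task with a number of samples linear in the original (Corollary~\ref{cor:stat}).

These are theorems about expressive power. They replace the given program with another one, which in general takes exponential time. We have not optimized constants or mechanized the proofs.

\section{A primer on privacy and self-products}\label{sec:primer}
A \emph{mechanism} $M$ assigns to each input $x$ a distribution $P_x$ on a finite set $Y$, with $|Y|\ge2$. Inputs carry a symmetric adjacency relation $\Phi$.

\begin{definition}
$M$ is \emph{$(\epsilon,\delta)$-private} if $P_x(E)\le e^{\epsilon}P_{x'}(E)+\delta$ for all adjacent $x,x'$ and all $E\subseteq Y$. A program \emph{simulates $M$ within $\beta$} if, on every input $x$, its output is within total variation distance $\beta$ of $P_x$.
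\end{definition}

A \emph{database} is a multiset of at most $n$ records from a finite universe, where $n\ge2$. Unless stated otherwise, databases are adjacent when they differ by the insertion or deletion of one record. Their distance is then $\dist(x,z)=|x\setminus z|+|z\setminus x|$.

\paragraph*{Programs and their products}
We use the while-language of~\cite{BGG14}, which has two probabilistic commands. The call $\Lap_\lambda(e)$ returns $e$ plus noise of density $\frac{\lambda}{2}e^{-\lambda|v|}$. The call $\Exp_\lambda(s,e)$ returns an element $i$ of a finite set with probability proportional to $\exp(\lambda s(e,i)/2)$. We take Laplace noise to be real-valued, whereas the formal semantics in~\cite{BGG14} discretizes it.

The self-product $\lceil c\rceil$ has two copies of each variable, tagged $1$ and $2$, and asserts that both copies agree on every guard. A pair of calls becomes one abstract call, which returns the same arbitrary value to both copies. It has the following specifications.
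\begin{itemize}
\item[(E)] For $\Exp_\lambda$, when the score functions are equal: add $\lambda\max_i|s(e_1,i)-s(e_2,i)|$ to the ghost variable $\ve$.
\item[(L)] For $\Lap_\lambda$: add $\lambda|e_1-e_2|$ to $\ve$.
\item[(A)] For $\Lap_\lambda$, when $e_1=e_2$, and for any $\gamma\in(0,1]$: add $\gamma$ to the ghost variable $\vd$. The returned value is within $\ln(1/\gamma)/\lambda$ of $e_1$.
\end{itemize}
As in the treatment of PTR in~\cite{BGG14}, a proof chooses between (L) and (A) by case analysis on the two memories. We treat $\gamma$ as a logical variable, so it may depend on them as well. Among our constructions, only Theorem~\ref{thm:complete} uses this last freedom.

\begin{definition}
A program $c$ is \emph{provably $(\epsilon,\delta)$-private} if Hoare logic for total correctness derives
\begin{multline*}
\vdash\lceil c\rceil:\ x_1\,\Phi\,x_2\wedge\ve=\vd=0\\
\Longrightarrow\ \out_1=\out_2\wedge\ve\le\epsilon\wedge\vd\le\delta .
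\end{multline*}
\end{definition}

Soundness is due to~\cite{BGG14}. We need it in the following form. Fix a proof and adjacent inputs $x,x'$, and feed the same sampled values to both runs. Call a sequence of values \emph{regular} if it obeys every bound supplied by (A).

\begin{lemma}\label{lem:sound}
Suppose $c$ is provably $(\epsilon,\delta)$-private.
\begin{enumerate}
\item On a regular sequence, both runs follow the same path and give the same output. The charges to $\ve$ sum to at most $\epsilon$. At a call with charge $a$, the two densities are within a factor $e^a$.
\item The run on $x$ is irregular with probability at most $\delta$.
\end{enumerate}
Hence both the sequence of sampled values and the output of $c$ are $(\epsilon,\delta)$-private.
\end{lemma}
\begin{IEEEproof}
Regular sequences are exactly the executions of $\lceil c\rceil$, and the density bounds follow from the definitions of the two calls. This gives the first claim. A use of (A) is violated with conditional probability $\gamma$. Every regular prefix extends to a complete regular sequence, so the values $\gamma$ up to and including the first violation sum to at most $\delta$. This gives the second claim. Finally, split any event into its regular and irregular parts.
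\end{IEEEproof}

\section{The universal program}\label{sec:univ}
Throughout this section we fix parameters with
\[
0<\eta\le\tfrac1{100},\qquad \eta\le\epsilon\le1,
\]
and we put $L=\ln(1/\eta)$, $\kappa=2\epsilon$ and $N=\lceil\eta^{-15}\rceil$. Note that $L\ge4$ and $N\le2\eta^{-15}$. We write $t_+=\max(t,0)$.

\subsection{Building the program}
The program first draws a \emph{clock} $A_{i,y}$ for each row $i\in[N]$ and each output $y\in Y$. It samples $w$ from $\Lap_1(0)$ and sets
\[
A_{i,y}=-\ln(1-e^{-|w|}),
\]
with the value $\infty$ when $w=0$. For every $a>0$,
\begin{equation}\label{eq:clock}
A_{i,y}\ge a\iff |w|\le\ln(1/\gamma),\quad\text{where }\gamma=1-e^{-a}.
\end{equation}
So the clocks are independent exponential variables of rate $1$, and specification (A) can bound them from below.

The clocks determine a \emph{height} for each row and output:
\begin{equation}\label{eq:height}
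u_{i,y}(x)=\min\Big\{6L,\ \Big(\ln\frac{P_x(y)}{A_{i,y}}-8L\Big)_+\Big\}.
\end{equation}
The height is positive exactly when $A_{i,y}<\eta^8P_x(y)$.

Let $\lead_i(x)$ be the output of greatest height in row $i$, with ties broken in a fixed order. The \emph{margin} $h_i(x)$ is the difference between the two greatest heights in that row. Fig.~\ref{fig:univ} gives the program $\mathsf{U}[u]$. It makes sense for any family $u$ of heights computed from the clocks and the input, and we will use two such families.

\begin{figure}
\[
\begin{array}{l}
\mathsf{for}\ (i,y)\in[N]\times Y\ \mathsf{do}\\
\quad w\leftarrow\Lap_1(0);\ \ A_{i,y}\leftarrow-\ln(1-e^{-|w|});\\
s\leftarrow\lambda x'\,i.\ h_i(x');\\
i\leftarrow\Exp_{16}(s,x);\\
z\leftarrow\Lap_1\big((h_i(x)-2\kappa)_+\big);\\
\mathsf{if}\ |z|>2L\ \mathsf{then}\ \out\leftarrow\lead_i(x)\ \mathsf{else}\ \out\leftarrow\bot;\\
\mathsf{return}\ \out
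\end{array}
\]
\caption{The universal program $\mathsf{U}[u]$}\label{fig:univ}
\end{figure}

\subsection{Verifying the product}
Let $\mathsf{Close}$ assert that both copies hold the same clocks and that
\[
|u_{i,y}(x_1)-u_{i,y}(x_2)|\le\kappa\quad\text{for all }i,y.
\]

\begin{lemma}\label{lem:hoare}
From $\mathsf{Close}$, the product of the code after the loop establishes $\out_1=\out_2$. It adds at most $68\epsilon$ to $\ve$ and at most $\eta^2$ to $\vd$.
\end{lemma}
\begin{IEEEproof}
Equal clocks give equal score functions. The two greatest heights in a row each move by at most $\kappa$, so $|h_i(x_1)-h_i(x_2)|\le2\kappa$. By (E), both copies obtain the same $i$ at cost at most $32\kappa$. There are now two cases.

Suppose $\lead_i(x_1)=\lead_i(x_2)$. By (L), we get $z_1=z_2$ at cost at most $2\kappa$. The guards agree, and either branch gives equal outputs.

Suppose instead that $y_1=\lead_i(x_1)$ differs from $y_2=\lead_i(x_2)$. Then
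\begin{align*}
h_i(x_1)+h_i(x_2)\le{}&u_{i,y_1}(x_1)-u_{i,y_2}(x_1)\\
&+u_{i,y_2}(x_2)-u_{i,y_1}(x_2)\le2\kappa .
\end{align*}
So both arguments of $\Lap_1$ are $0$. By (A) with $\gamma=\eta^2$, we get $z_1=z_2$ and $|z_1|\le2L$. Both copies return $\bot$.

The total charge to $\ve$ is at most $34\kappa=68\epsilon$.
\end{IEEEproof}

\subsection{Accuracy}
\begin{lemma}\label{lem:acc}
With the heights~\eqref{eq:height}, $\mathsf{U}[u]$ simulates $M$ within $5\eta$.
\end{lemma}
\begin{IEEEproof}
Fix $x$. Let $K_i=\min_yA_{i,y}/P_x(y)$, and let $W_i$ be the minimizing output. Then
\[
\Pr[K_i>t,\ W_i=y]=P_x(y)\,e^{-t}.
\]
So $W_i$ has law $P_x$ and is independent of $K_i$, which is exponential of rate $1$. The greatest height in row $i$, which we call $h_i^*$, is a function of $K_i$ alone.

Consider an ideal program that uses $h_i^*$ in place of $h_i(x)$ to choose $i$ and $z$, and then always returns $W_i$. Its choice of $i$ is independent of $W_1,\dots,W_N$. Its output therefore has law exactly $P_x$.

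If no row has two positive heights, then $h_i(x)=h_i^*$ for all $i$, and we couple the two programs to share $i$ and $z$. Their outputs agree unless one of four events occurs in the ideal run.
\begin{enumerate}
\item Some row has two positive heights. The probability is at most $N\sum_{\{y,y'\}}\eta^{16}P_x(y)P_x(y')\le N\eta^{16}/2\le\eta$.
\item No row has $h_i^*=6L$. This means $K_i>\eta^{14}$ for all $i$, which has probability $e^{-N\eta^{14}}\le e^{-1/\eta}\le\eta$.
\item Some row reaches $6L$, but the chosen row has $h_i^*<4L$. The probability is at most $Ne^{8(4L-6L)}\le2\eta$.
\item The chosen row has $h_i^*\ge4L$, but $|z|\le2L$. The argument of $\Lap_1$ is at least $4L-2\kappa\ge3L$, so the probability is at most $\eta/2$.
\end{enumerate}
These probabilities sum to less than $5\eta$.
\end{IEEEproof}

\subsection{Completeness}
\begin{theorem}\label{thm:complete}
Let $\Phi$ be any symmetric relation, and let $M$ be $(\epsilon,\delta)$-private with $\delta\le\eta^{10}$. With the heights~\eqref{eq:height}, the program $\mathsf{U}[u]$ is provably $(68\epsilon,\eta)$-private and simulates $M$ within $5\eta$.
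\end{theorem}

The proof rests on the next lemma, which says that a few lower bounds on clocks suffice for $\mathsf{Close}$. For adjacent $x,x'$, let $B$ be the set of outputs $y$ for which one of $P_x(y),P_{x'}(y)$ exceeds $e^{\kappa}$ times the other. Put
\[
a_y=\eta^8\max\{P_x(y),P_{x'}(y)\}.
\]

\begin{lemma}\label{lem:bad}
If $A_{i,y}\ge a_y$ for all $i\in[N]$ and $y\in B$, then $|u_{i,y}(x)-u_{i,y}(x')|\le\kappa$ for all $i$ and $y$. If $M$ is $(\epsilon,\delta)$-private, then $N\sum_{y\in B}a_y\le8\delta\eta^{-8}$.
\end{lemma}
\begin{IEEEproof}
For $y\in B$, both heights are $0$. For $y\notin B$, either both probabilities vanish or their logarithms differ by at most $\kappa$. Clipping does not increase this difference.

For the second claim, let $B_+=\{y:P_x(y)>e^{2\epsilon}P_{x'}(y)\}$. Then
\[
P_x(B_+)\le e^{\epsilon}P_{x'}(B_+)+\delta\le e^{-\epsilon}P_x(B_+)+\delta .
\]
Since $1-e^{-\epsilon}\ge\eta/2$, we get $P_x(B_+)\le2\delta/\eta$. The rest of $B$ is symmetric. Hence $N\sum_{y\in B}a_y\le2\eta^{-15}\cdot\eta^8\cdot4\delta/\eta$.
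\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:complete}]
Define $B$ and $a_y$ from the inputs $x_1,x_2$. In the loop, apply (L) when $y\notin B$. It costs nothing, since both arguments are $0$. When $y\in B$, apply (A) with $\gamma=1-e^{-a_y}\le a_y$. By~\eqref{eq:clock}, the following is a loop invariant:
\begin{itemize}
\item the clocks drawn so far agree in the two copies;
\item those with $y\in B$ satisfy $A_{i,y}\ge a_y$;
\item $\ve=0$, and $\vd$ is at most the sum of $a_y$ over the clocks drawn so far with $y\in B$.
\end{itemize}
On exit, Lemma~\ref{lem:bad} gives $\mathsf{Close}$ and $\vd\le8\eta^2$. Lemma~\ref{lem:hoare} then gives $\ve\le68\epsilon$ and $\vd\le9\eta^2\le\eta$. Accuracy is Lemma~\ref{lem:acc}.
\end{IEEEproof}

\subsection{Privacy by construction}
The proof above uses the privacy of $M$ as an arithmetic side condition, through Lemma~\ref{lem:bad}. On databases we can remove it. The resulting program is private whatever $M$ is, and the privacy of $M$ matters only for accuracy.

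Fix the clocks. Call a database $z$ \emph{certified} if
\[
|u_{i,y}(z)-u_{i,y}(z')|\le\kappa\,|z\setminus z'|
\]
for all $z'\subseteq z$ and all $i,y$. The empty database is always certified. Define new heights by McShane's formula~\cite{McS34}:
\[
\hat u_{i,y}(x)=\max_{z\text{ certified}}\big(u_{i,y}(z)-\kappa\,\dist(x,z)\big).
\]

\begin{theorem}\label{thm:fixed}
For every mechanism $M$ on databases, $\mathsf{U}[\hat u]$ is provably $(68\epsilon,\eta^2)$-private, by a proof that uses no property of $M$. If $M$ is $(\epsilon,\delta)$-private and
\begin{equation}\label{eq:cond}
\ln(1/\delta)\ge14\ln(n+1)\ln(1/\eta)/\epsilon,
\end{equation}
then $\mathsf{U}[\hat u]$ simulates $M$ within $6\eta$.
\end{theorem}
\begin{IEEEproof}
\emph{Privacy.} For any clocks, $\hat u_{i,y}$ is a maximum of functions that change by at most $\kappa$ between adjacent databases. Applying (L) throughout the loop therefore gives $\mathsf{Close}$ for $\hat u$ at no cost. Lemma~\ref{lem:hoare} finishes the proof.

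\emph{Certified inputs keep their heights.} If $x$ and $z$ are both certified, then
\begin{align*}
u_{i,y}(z)&\le u_{i,y}(x\cap z)+\kappa|z\setminus x|\\
&\le u_{i,y}(x)+\kappa\,\dist(x,z).
\end{align*}
So $\hat u_{i,y}(x)=u_{i,y}(x)$, and the programs $\mathsf{U}[\hat u]$ and $\mathsf{U}[u]$ behave identically on $x$.

\emph{Each input is probably certified.} Fix $x$ and put $R=\lceil3L/\epsilon\rceil$. Heights lie in $[0,6L]$ and $\kappa R\ge6L$, so subsets that omit more than $R$ records impose no constraint. It thus suffices that heights change by at most $\kappa$ at each step of every sequence of at most $R$ deletions from $x$.

These sequences involve at most $n+\dots+n^R\le(n+1)^R$ adjacent pairs. Since $\Pr[A_{i,y}<a_y]\le a_y$, Lemma~\ref{lem:bad} shows that each pair fails with probability at most $8\delta\eta^{-8}$. Moreover,
\[
R\ln(n+1)+10L\le14L\ln(n+1)/\epsilon\le\ln(1/\delta).
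\]
So $x$ is uncertified with probability at most $8\eta^2\le\eta$. Adding this to the error in Lemma~\ref{lem:acc} proves the claim.
\end{IEEEproof}

We may always increase $\epsilon$ to meet~\eqref{eq:cond}. An $(\epsilon_0,\delta)$-private mechanism is therefore simulated at cost
\begin{equation}\label{eq:cost}
68\max\Big\{\epsilon_0,\ \eta,\ \frac{14\ln(n+1)\ln(1/\eta)}{\ln(1/\delta)}\Big\},
\end{equation}
provided that the maximum is at most $1$.

\section{Comparison with other forms of composition}\label{sec:limits}
We now show that neither the last term of~\eqref{eq:cost} nor the restriction to non-interactive mechanisms can be removed. The proofs are in the appendices.

\subsection{Black-box composition}
Systems in the style of PINQ~\cite{McS09} and Fuzz~\cite{RP10} charge each step its worst-case cost. We model them, extended with PTR, as follows. A \emph{black-box composition} is a finite sequence of steps. Each step is chosen from the values released earlier and has one of two kinds.
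\begin{itemize}
\item A \emph{pure step} releases the output of any $(\epsilon_j,0)$-private mechanism. Data-independent sampling is the case $\epsilon_j=0$.
\item A \emph{test} has a query $q$ and a statistic $g\ge0$. For adjacent $x,x'$ we require $|g(x)-g(x')|\le1$, and also $g(x)=g(x')=0$ if $q(x)\ne q(x')$. The test releases $z=\Lap_{\epsilon_j}(g(x))$. If $|z|>\ln(1/\delta_j)/\epsilon_j$, it also releases $q(x)$.
\end{itemize}
The output is a function of the released values. The composition has \emph{cost} $(\epsilon',\eta)$ if $\sum_j\epsilon_j\le\epsilon'$ and $\sum_j\delta_j\le\eta$ on every path. After rescaling its test statistic by $2\kappa$, the program of Theorem~\ref{thm:fixed} has this form.

\begin{theorem}\label{thm:blackbox}
Let $0<\epsilon\le1$, $0<\eta<1/8$ and $e^{-\epsilon(\sqrt n/2-1)}\le\delta\le1/n$. There is an $(\epsilon,\delta)$-private mechanism on databases such that every black-box composition of cost $(\epsilon',\eta)$ that simulates it within $1/4$ has
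\[
\epsilon'\ge\frac{\ln n\cdot\ln(1/(8\eta))}{3\ln(1/\delta)} .
\]
\end{theorem}

This matches the last term of~\eqref{eq:cost} up to a constant. It also separates the two proof methods. Take $\delta=n^{-10}$, $\eta=1/n$ and $\epsilon=n^{-1/3}$, with $n$ large. Theorem~\ref{thm:complete} gives a Hoare proof of cost $O(n^{-1/3})$, whereas black-box composition needs cost $\Omega(\log n)$. Reasoning about a specific pair of inputs thus adds expressive power.

\subsection{Advanced composition}
Let the input be $n$ records $x_1,\dots,x_n\in\{-1,1\}^Q$. Here two inputs are adjacent if they differ in at most one record. An \emph{online} program runs for $k$ rounds. In round $t$ it reads a public index $j_t\in[Q]$ and outputs an estimate of $\sum_ix_{i,j_t}$, before it reads the next index. A proof of privacy must show that all $k$ estimates agree, for every index sequence common to the two copies.

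\begin{theorem}\label{thm:online}
Let $\epsilon\le1$, $\delta\le1/(30\sqrt n)$ and $Q\ge3000n$. Suppose that an online program is provably $(\epsilon,\delta)$-private, and that each estimate has expected absolute error at most $\sqrt{n/32}$ on every input and index sequence. Then $k\le10\epsilon\sqrt n$.
\end{theorem}

Gaussian noise achieves this accuracy online for $k=\Omega(\epsilon^2n/\log(1/\delta))$ queries. By Theorem~\ref{thm:complete}, provably private programs match that number, for small enough $\delta$, when the indices are given in advance. So advanced composition adds polynomial expressive power for interactive programs. For non-interactive ones it can improve only constant factors.

\section{Examples}\label{sec:examples}
\subsection{Many counting queries}
Consider $k$ counting queries on a database. For $\epsilon<1$, adding Gaussian noise of deviation $O(\sqrt{k\ln(1/\delta)}/\epsilon)$ to each answer is $(\epsilon,\delta)$-private~\cite[Theorem~A.1]{DR14}. Round the answers into $\{0,\dots,n\}$, so that the range is finite.

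Theorem~\ref{thm:complete} yields a provably $(O(\epsilon),\eta)$-private program that simulates noise of deviation
\[
O\big(\sqrt{k\log(1/\eta)}\,/\epsilon\big).
\]
This is the usual Gaussian rate. Theorem~\ref{thm:fixed} yields deviation
\[
O\big(\sqrt{k\log(1/\eta)\log n}\,/\epsilon^{3/2}\big),
\]
with a privacy proof that consists of a sensitivity bound and the addition of two costs. In this second program, everything before the test is purely private. The whole improvement from $k$ to $\sqrt k$ is due to one PTR step.

\subsection{Propose-Test-Release for statistical tasks}
When records are independent samples, we may subsample them. This removes both condition~\eqref{eq:cond} and the Exponential call. Let $M_p$ be the mechanism that keeps each record independently with probability $p$ and runs $M$ on the result.

\begin{theorem}\label{thm:stable}
Let $M$ be $(\epsilon,\delta)$-private on databases, let $0<p\le1/2$, and let $r\ge1$ be an integer. There are random functions $f$ and $q$, computed from $|Y|$ clocks, with the following properties for every database $x$.
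\begin{enumerate}
\item The value $f(x)$ has law $M_p(x)$.
\item With probability at least $1-4e^{\epsilon}pr-p|x|\delta$, we have $q(x')=f(x)$ for \emph{all} $x'$ within distance $r$ of $x$.
\end{enumerate}
\end{theorem}
In particular, the output survives $r$ insertions and deletions chosen by an adversary who knows the clocks.

\begin{IEEEproof}
Write $P^p_x$ for the law of $M_p(x)$, and let $f(x)$ minimize $A_y/P^p_x(y)$. The first property holds as in Lemma~\ref{lem:acc}.

Call $z$ \emph{firm} if deleting up to $2r$ records from $z$ never changes $f$. Two firm databases at distance at most $2r$ have the same value of $f$, namely its value on their intersection. So we may define $q(x')=f(z)$ for any firm $z$ within distance $r$ of $x'$, and $q(x')=\bot$ if there is none. If $x$ is firm, then $q=f(x)$ on the ball of radius $r$ around $x$. It remains to bound the probability that $x$ is firm.

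Abbreviate $P=P^p_x$, and treat repeated records as distinct. In a run of $M_p(x)$, let $S$ be the subsample and $W$ the output. For $D\subseteq x$ and $P(y)>0$, put $\theta_D(y)=\Pr[S\cap D=\emptyset\mid W=y]$. Bayes' rule gives
\[
P^p_{x\setminus D}(y)=P(y)\,\theta_D(y)\,(1-p)^{-|D|}.
\]
Hence $f(x\setminus D)$ minimizes $A_y/(P(y)\theta_D(y))$. Let $\theta(y)=\min_{|D|\le2r}\theta_D(y)$. Since $\theta_D\le1$, the database $x$ is firm with value $y$ whenever
\[
\frac{A_y}{P(y)\theta(y)}<\frac{A_{y'}}{P(y')}\quad\text{for all }y'\ne y .
\]
These events are disjoint for different $y$. The event for $y$ has probability
\[
\frac{P(y)\theta(y)}{P(y)\theta(y)+1-P(y)}\ge P(y)\theta(y).
\]
So $x$ fails to be firm with probability at most $\sum_yP(y)(1-\theta(y))$.

For a record $e\in x$, let $P_e^+$ and $P_e^-$ be the laws of $W$ given $e\in S$ and given $e\notin S$. Put $\Delta_e(y)=(P_e^+(y)-e^{\epsilon}P_e^-(y))_+$. The two laws are matching mixtures of outputs of $M$ on adjacent inputs, so $\sum_y\Delta_e(y)\le\delta$. Also $P_e^-\le2P$, because $p\le1/2$. Therefore
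\[
\Pr[e\in S,\ W=y]=pP_e^+(y)\le2e^{\epsilon}pP(y)+p\Delta_e(y).
\]
Summing over the at most $2r$ records of the set $D$ that attains $\theta(y)$,
\[
P(y)(1-\theta(y))\le4e^{\epsilon}prP(y)+p\sum_{e\in x}\Delta_e(y).
\]
Summing over $y$ completes the proof.
\end{IEEEproof}

A \emph{statistical task} specifies a set of acceptable outputs for each distribution in some family of distributions on records. We say that $M$ solves it with $n_0$ samples and failure $\beta$ if, given at least $n_0$ independent samples from any such distribution, its output is acceptable with probability at least $1-\beta$.

\begin{corollary}\label{cor:stat}
Let $0<\beta\le1/10$ and $n_0\ge4\ln(1/\beta)$. Suppose that a $(1,\beta/n_0)$-private mechanism solves a task with $n_0$ samples and failure $\beta$. For all $\epsilon,\eta\in(0,1]$, a single PTR test on a randomly chosen query is provably $(\epsilon,\eta)$-private and solves the task, with failure $7\beta$, from
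\[
O\Big(n_0\cdot\frac{\log(1/(\beta\eta))}{\beta\epsilon}\Big)\text{ samples.}
\]
\end{corollary}
\begin{IEEEproof}
Take $r=\lceil\ln(1/(\beta\eta))/\epsilon\rceil$, $p=\beta/(11r)$ and $n=\lceil2n_0/p\rceil$ samples. Draw $q$ as in Theorem~\ref{thm:stable}. Let $g(x)$ be the largest integer radius, up to $r$, of a ball around $x$ on which $q$ is constant. Return $q(x)$ if $|\Lap_\epsilon(g(x))|>\ln(1/\eta)/\epsilon$, and return $\bot$ otherwise.

This is the program verified in~\cite{BGG14}. If $q(x_1)=q(x_2)$, apply (L), using $|g(x_1)-g(x_2)|\le1$. Otherwise $g(x_1)=g(x_2)=0$, and (A) with $\gamma=\eta$ forces the output $\bot$.

By the Chernoff bound, the subsample has fewer than $n_0$ records with probability at most $e^{-n_0/4}\le\beta$. So $f(x)$ is unacceptable with probability at most $2\beta$. By Theorem~\ref{thm:stable}, we have $g(x)=r$ and $q(x)=f(x)$ except with probability $\beta+3\beta$. In that case the test fails with probability at most $\beta/2$.
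\end{IEEEproof}

\subsection{Vertex cover}
Barthe et al.~\cite{BGG14} could not justify the sampling step of the vertex cover algorithm of Gupta et al.~\cite{GLM10}. That algorithm is purely private, so its output distribution is expressible even by one Exponential call. Our theorems extend this conclusion to any approximately private variant. They do not verify the original code, and the obstacle in this example concerns that code alone.

\section{Related work}
\paragraph*{Verifying differential privacy}
Logics have grown from apRHL~\cite{BKO13} by accepting more programs, through advanced composition and richer couplings~\cite{BFG16,AH18} or through randomness alignment~\cite{ZK17}. The logic eRHL of Avanzini et al.~\cite{ABD25} is complete for differential privacy of almost surely terminating programs. It verifies the given program, using real-valued assertions and expectations. Our results keep the non-probabilistic logic of~\cite{BGG14} and change the program instead.

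\paragraph*{Universal mechanisms}
McSherry and Talwar~\cite{MT07} observed that the Exponential mechanism captures pure privacy. We know of no earlier worst-case counterpart for approximate privacy built from the standard primitives. Steinke~\cite{Ste25} asked whether Gaussian queries can replace the Exponential mechanism for selection, and Leeman and Manurangsi~\cite{LM26} came within a factor polynomial in $\log\log|Y|$. They select, among random sub-instances, one with a large gap. Our Exponential call plays a similar role.

\paragraph*{Privacy and stability}
Smith and Thakurta~\cite{ST13} derive privacy from stability. The closest results in the other direction use correlated sampling to turn private algorithms into replicable ones~\cite{GKM21,BGH23,KKM23}, which can then be privatized by a stability test. That route applies to independent samples and squares the sample size. Bun et al.~\cite{BGH23} show that the square is necessary for replicability. Corollary~\ref{cor:stat} shows that it is unnecessary for the stability that PTR needs, and Theorems~\ref{thm:complete} and~\ref{thm:fixed} need no sampling assumption.

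\paragraph*{Techniques}
Races of exponential clocks are a standard form of correlated sampling~\cite{LE18,AS19}, and Liu et al.~\cite{LCO24} use them to compress private mechanisms. The estimate of $P_x(B_+)$ in Lemma~\ref{lem:bad} is standard~\cite{KS14}. Comparing two databases through their intersection, so that only deletions need checking, comes from work on privacy wrappers and user-level privacy~\cite{KL23,GKK23,LRS25}. The proof of Theorem~\ref{thm:online} is a correlation argument in the style of fingerprinting~\cite{BUV14}.

\section{Conclusion}
One Exponential call and one stability test express every non-interactive private mechanism with finite range, up to constant factors in $\epsilon$ and $\log(1/\delta)$. The self-product method is therefore complete up to the choice of implementation. When $\delta$ is small enough, one fixed proof covers all mechanisms on databases, and we have determined how small it must be. Interaction is a real boundary, and running time may be another. It would be interesting to know which efficient mechanisms have efficient stable implementations, and whether a comparably small set of primitives is complete for interactive privacy.

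\appendices
\section{Proof of Theorem~\ref{thm:blackbox}}
We build a private mechanism that outputs a secret held by only $\ell$ records, where
\[
\ell=\Big\lceil\frac{2\ln(1/\delta)}{\ln n}\Big\rceil\le\frac{3\ln(1/\delta)}{\ln n}.
\]
The hypotheses imply $1\le\ell\le n$. Fix a finite set $\Sigma$ of secrets with $|\Sigma|\ge\binom{n}{\ell}/\eta$.

\paragraph*{The mechanism}
A record consists of an index $i\in[n]$ and a secret in $\Sigma$ for each $\ell$-element set $D\subseteq[n]$ that contains $i$. A set of records is \emph{consistent} if its indices are distinct and no two of its records give different secrets for the same $D$.

Let $C(x)$ be a largest consistent subset of $x$, chosen by a fixed rule, and let $m(x)=n-|C(x)|$. The value of $m$ changes by at most $1$ between adjacent databases. Put
\[
\pi(x)=\begin{cases}\frac12e^{-\epsilon m(x)}&\text{if }m(x)\le\sqrt n/2,\\0&\text{otherwise.}\end{cases}
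\]
With probability $1-\pi(x)$, the mechanism returns $\bot$. Otherwise it draws $D$ uniformly and returns $D$ together with the secret that $C(x)$ gives for $D$. It uses a default secret if $C(x)$ gives none.

\paragraph*{Privacy}
Let $x\subset x'$ be adjacent. Suppose first that $m(x)$ or $m(x')$ exceeds $\sqrt n/2$. Then both exceed $\sqrt n/2-1$. Both runs return $\bot$ except with probability at most $e^{-\epsilon(\sqrt n/2-1)}\le\delta$.

Otherwise, $\pi(x)$ and $\pi(x')$ are within a factor $e^{\epsilon}$. So are $1-\pi(x)$ and $1-\pi(x')$, because $\pi\le1/2$. The sets $C(x)$ and $C(x')$ both lie in $x'$, which has at most $n$ records. They therefore share at least $n-\sqrt n$ records. They give the same secret unless $D$ avoids the indices of all shared records, which has probability at most $n^{-\ell/2}\le\delta$. Hence the mechanism is $(\epsilon,\delta)$-private.

\paragraph*{The lower bound}
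Draw the secrets $\sigma_D$ independently and uniformly, and let $x$ be the consistent database of $n$ records that holds them. Then $\pi(x)=1/2$. A simulation within $1/4$ must output some pair $(D,\sigma_D)$ with probability at least $1/4$.

Call a release of $q(x)$ \emph{premature} if $g(x)<\ell$ in that test. By comparison with the case $g(x)=0$, test $j$ makes a premature release with conditional probability at most $e^{\epsilon_j\ell}\delta_j$. So a premature release occurs with probability at most $e^{\epsilon'\ell}\eta$.

If $g(x)\ge\ell$, then $g$ is positive within distance $\ell-1$ of $x$, so $q$ is constant within distance $\ell$. Let $x^{-D}$ be $x$ without the $\ell$ records whose indices lie in $D$. Restrict step $j$ to outcomes that are not premature. Its conditional law under $x$ is then at most $e^{\epsilon_j\ell}$ times its law under $x^{-D}$. Multiplying over the steps and summing over $D$ gives
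\[
\tfrac14\le e^{\epsilon'\ell}\eta+e^{\epsilon'\ell}\sum_D\Pr[\text{the output on }x^{-D}\text{ is }(D,\sigma_D)].
\]
The database $x^{-D}$ is independent of $\sigma_D$. Averaged over the secrets, each term of the sum is therefore at most $1/|\Sigma|$. Hence $1/4\le2\eta e^{\epsilon'\ell}$, that is, $\epsilon'\ge\ln(1/(8\eta))/\ell$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:online}}
Draw the input $x$, the indices $j_1,\dots,j_k$ and a position $i\in[n]$ independently and uniformly. Obtain $x'$ by resampling record $i$. Fix a round $t$. Let $Z=\sum_{l}x_{l,j_t}$ be the true answer, let $a$ be the estimate on input $x$, and let $b\in\{-1,1\}$ be the sign of $a$.

\paragraph*{Accuracy forces correlation}
We have $bZ\ge|Z|-2|a-Z|$. Khinchin's inequality gives $\E|Z|\ge\sqrt{n/2}$~\cite{Sza76}. Thus $\E[bZ]\ge\sqrt{n/8}$, and
\begin{equation}\label{eq:corr}
\E[b\,x_{i,j_t}]\ge1/\sqrt{8n}.
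\end{equation}

\paragraph*{Earlier rounds contribute little}
Let $H$ be the values sampled before round $t$ in the run on $x$. Run the program on $x'$, forcing the calls before round $t$ to return $H$ and sampling normally afterwards. Let $b'$ be the sign of its estimate in round $t$. Set $b'=1$ if $H$ does not fit the control flow on $x'$.

Condition on $i$ and on the earlier indices. The mean of $b'$ given $H$, $x$, $x'$ and $j_t=j$ is a number $\mu_j(H,x')\in[-1,1]$. The index $j_t$ is independent of $(x,x',H)$, so
\[
\E[b'x_{i,j_t}]=\E\langle\mu(H,x'),x_i\rangle/Q .
\]
If $H$ were drawn from the run on $x'$, then $x_i$ would be independent of $(H,x')$. The $[0,1]$-valued quantity $|\langle\mu(H,x'),x_i\rangle|/Q$ would then have mean at most $1/\sqrt Q$. By Lemma~\ref{lem:sound}, $H$ is $(\epsilon,\delta)$-private. Therefore
\begin{equation}\label{eq:past}
\E[b'x_{i,j_t}]\le\delta+e^{\epsilon}/\sqrt Q .
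\end{equation}

\paragraph*{The current round must pay}
Apply the Hoare proof to the pair $(x,x')$. Let $c_t$ be the expected charge to $\ve$ from those calls in round $t$ that the run on $x$ makes while it is still regular. By Lemma~\ref{lem:sound}, $\sum_tc_t\le\epsilon$.

Couple the calls of round $t$ in the two runs maximally, one at a time, until they first disagree. After a regular prefix, a call with charge $c$ disagrees with probability at most $1-e^{-c}\le c$. If the run on $x$ is regular and no call disagrees, then $b=b'$. Thus $\Pr[b\ne b']\le\delta+c_t$.

Combining this with~\eqref{eq:corr} and~\eqref{eq:past},
\[
\frac1{\sqrt{8n}}\le3\delta+\frac{e^{\epsilon}}{\sqrt Q}+2c_t\le\frac{0.15}{\sqrt n}+2c_t .
\]
So $c_t\ge1/(10\sqrt n)$ in every round. Summing over the $k$ rounds gives $k\le10\epsilon\sqrt n$. \hfill$\blacksquare$

\end{document}
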